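\documentclass{amsart}

\usepackage{enumerate, amsmath, amssymb, amsthm, a4wide, hyperref}

\title[The hardness of braid distances]{The hardness of braid distances \\ and the five-direction threshold for rhombus tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\word}[1]{\mathbf{#1}}
\newcommand{\dflip}{d_\triangle}
\newcommand{\normalize}{\mathrm{N}}
\DeclareMathOperator{\fas}{fas}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
By a theorem of H.~Matsumoto and J.~Tits, any two reduced words of a permutation are related by commutations and braid moves. We prove that finding the least number of moves is NP-complete, and that this number has no polynomial time approximation scheme unless $\mathrm{P} = \mathrm{NP}$. This holds whether or not commutations are counted, and therefore applies to the flip distance between pseudoline arrangements. For rhombus tilings, NP-completeness already occurs with five edge directions, while four directions are known to be tractable. The hardness results extend to types~$B$ and~$D$ and to mutations of oriented matroids of rank~$3$.

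\smallskip
\noindent
{\sc keywords.}
Reduced word -- pseudoline arrangement -- rhombus tiling -- flip distance.
\end{abstract}

\maketitle


\section{Introduction}

The reduced words of a permutation are its shortest expressions as a product of adjacent transpositions. H.~Matsumoto~\cite{Matsumoto} and J.~Tits~\cite{Tits} proved that any two of them are connected by commutations and braid moves, which raises the question of how many moves are needed. M.~Autord and P.~Dehornoy~\cite{AutordDehornoy} showed that the worst case in~$\Sym_n$ has order~$n^4$, and V.~Reiner and Y.~Roichman~\cite{ReinerRoichman} computed the exact diameter for the longest elements of types~$A$ and~$B$. These works bound the distance between two given words, but do not determine it.

When commutations are free, one obtains another classical flip graph. For the longest permutation, its vertices are the simple arrangements of~$n$ pseudolines, the rhombus tilings of a $2n$-gon, or the elements of the higher Bruhat order~$B(n,2)$, see~\cite{Elnitsky, FelsnerWeil, Ziegler}. A flip reverses a single triple of pseudolines, so the flip distance is at least the number of triples on which two arrangements differ. O.~Bodini, T.~Fernique, M.~Rao and \'E.~R\'emila~\cite{BodiniFerniqueRaoRemila} proved that this Hamming bound is exact for rhombus tilings with three or four edge directions, and that it can fail with five. For the associahedron, J.~Dorfer~\cite{Dorfer} recently showed that the flip distance is NP-complete, following the analogous result of H.~Bjerkevik, J.~Dorfer, L.~Kleist, T.~Ueckerdt and B.~Vogtenhuber for non-crossing spanning trees~\cite{BjerkevikEtAl}. To our knowledge, the complexity has remained open for reduced words, pseudoline arrangements and rhombus tilings (see also Remark~\ref{rem:Hamming}).

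This paper settles the question for these three families. With or without counting commutations, the distance between two reduced words of the longest permutation is NP-complete, and it is NP-hard to approximate within some constant factor greater than~$1$. The flip distance is also NP-complete for tilings of a convex decagon by the two Penrose rhombi. Five is thus the exact number of edge directions at which the problem becomes hard. Table~\ref{table:complexity} summarizes the situation.

\begin{table}[h]
\centerline{
\begin{tabular}{|l|l|l|}
\hline
flip graph & distance problem & reference \\
\hline
tilings with at most four directions & polynomial & \cite{BodiniFerniqueRaoRemila} \\
tilings with five directions & NP-complete & Theorem~\ref{thm:decagon} \\
pseudoline arrangements & NP-complete, hard within~$1+\varepsilon$ & Theorem~\ref{thm:main} \\
reduced words & NP-complete, hard within~$1+\varepsilon$ & Theorem~\ref{thm:main} \\
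\hline
\end{tabular}
}
\medskip
\caption{Complexity of distances in graphs of braid moves.}
\label{table:complexity}
\end{table}

Our method has an analogue in the study of geodesics on associahedra. D.~Sleator, R.~Tarjan and W.~Thurston~\cite{SleatorTarjanThurston} in type~$A$, and C.~Ceballos and V.~Pilaud~\cite{CeballosPilaud} in types~$B$, $C$ and~$D$, control arbitrary paths with a \emph{normalization}. This is a projection onto a well understood part of the graph, which sends each flip to a flip or to a point. Here, we first exhibit hard instances in a simpler graph, whose vertices are multichains of the weak order. We then construct many normalizations from reduced words to multichains, and average over them to show that no path between the corresponding words takes a shortcut.

Two other ingredients have precedents. Relating flip distances to directed cycles of precedence constraints is the strategy of~\cite{BjerkevikEtAl, Dorfer}, and simulating weights by cloning and projecting was used for graph associahedra by T.~Ito et al.~\cite{ItoEtAl}. Our reductions start from vertex cover and do not depend on these papers. In the last section, we transfer the results to types~$B$ and~$D$ and to oriented matroids.


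\section{Wiring diagram model for reduced words}
\label{sec:model}

We view a permutation of~$[n] = \{1, \dots, n\}$ as a list of $n$ \emph{wires}, from bottom to top. Multiplying on the right by the generator~$s_i$ exchanges the wires at heights~$i$ and~$i+1$. Starting from the identity, a word in the generators thus draws a \emph{wiring diagram}, with one crossing per letter. We use the following standard dictionary, see~\cite{BjornerBrenti, Elnitsky, FelsnerWeil}.
\begin{enumerate}[(i)]
\item A word is \emph{reduced} when any two wires cross at most once. The pairs which cross are the \emph{inversions} of its product. For the longest permutation~$w_\circ$, all pairs cross.

\item The \emph{weak order}~$\le$ is the inclusion order on inversion sets. One has~$\sigma \le \sigma'$ exactly when a reduced word of~$\sigma$ followed by a reduced word of~$\sigma^{-1}\sigma'$ is reduced.

\item A \emph{commutation}~$s_i s_j \leftrightarrow s_j s_i$, with~$|i-j| \ge 2$, exchanges two consecutive crossings with no common wire. A \emph{braid move}~$s_i s_{i+1} s_i \leftrightarrow s_{i+1} s_i s_{i+1}$ reverses three consecutive crossings between three wires. In a reduced word of~$w_\circ$, the crossings between three wires~$u < v < w$ appear in the order~$uv, uw, vw$ or in the opposite order.

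\item Commutation classes of reduced words of~$w_\circ$ correspond to simple marked arrangements of~$n$ pseudolines. More generally, cut~$[n]$ into intervals of sizes~$n_1, \dots, n_k$ and list these intervals in reverse order, each one increasingly. The commutation classes of this permutation correspond to the tilings by unit rhombi of a convex centrally symmetric $2k$-gon with sides~$n_1, \dots, n_k$. In both settings, braid moves correspond to \emph{flips}.
\end{enumerate}

Let~$\word{r}$ and~$\widetilde{\word{r}}$ be reduced words of the same permutation. Their \emph{word distance}~$d(\word{r}, \widetilde{\word{r}})$ is the least number of moves transforming one into the other. Their \emph{flip distance}~$\dflip(\word{r}, \widetilde{\word{r}})$ is defined in the same way, except that commutations cost nothing.

A crossing can be pushed through a descending wire. Namely, for~$p < i \le q$, the rewriting
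\begin{equation}
\label{eq:shift}
(s_q s_{q-1} \cdots s_p) \, s_i \;\longleftrightarrow\; s_{i-1} \, (s_q s_{q-1} \cdots s_p)
\end{equation}
takes one braid move and~$q-p-1$ commutations. This gives the following rough form of the known diameter bounds~\cite{AutordDehornoy, ReinerRoichman}.

\begin{lemma}
\label{lem:diameter}
Any two reduced words of a permutation~$w \in \Sym_n$ are at word distance at most~$n^4$.
\end{lemma}

\begin{proof}
The wire~$n$ starts at the top and only descends. Read a reduced word of~$w$ from left to right, keeping the crossings of this wire gathered in a factor~$\word{c} = s_{n-1} \cdots s_p$ at the end of the part already read. The next letter~$s_i$ satisfies~$i \ne p$. If~$i = p-1$, add it to~$\word{c}$. Otherwise, move it to the left of~$\word{c}$, by commutations if~$i < p-1$ and by~\eqref{eq:shift} if~$i > p$.

After at most~$n^3/2$ moves, we obtain a reduced word in~$\Sym_{n-1}$ followed by a factor~$\word{c}$ which only depends on~$w$. By induction, at most~$n^4/2$ moves lead to a word which only depends on~$w$. We call it the \emph{canonical word} of~$w$, and we connect any two words through it.
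\end{proof}


\section{Distance between multichains}
\label{sec:multichains}

A \emph{multichain} is a tuple~$(\pi_1, \dots, \pi_m)$ of permutations of~$[N]$ with~$\pi_1 \le \dots \le \pi_m$. We refer to the indices~$j \in [m]$ as \emph{times} and to the elements of~$[N]$ as \emph{rows}. A \emph{step} exchanges two adjacent rows in a single permutation~$\pi_j$, provided that the result is still a multichain. In this section, we compute the number of steps between two multichains built from the following data.

\begin{definition}
A \emph{network} with~$m$ times is a loopless directed graph~$(X,A)$ whose nodes, called \emph{cables}, are distinct affine functions on~$\mathbb{R}$, and whose arcs, called \emph{gates}, satisfy the following conditions:
\begin{enumerate}[(i)]
\item each gate~$x \to y$ has a \emph{time}~$j \in [m]$, at which~$x(j) = y(j)$;
\item the gates incident to a given cable have distinct times;
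\item each cable is declared \emph{forward} or \emph{backward}. The incoming gates of a forward cable are all earlier than its outgoing gates, and those of a backward cable are all later.
\end{enumerate}
\end{definition}

Let~$\fas(X,A)$ denote the least number of gates meeting all directed cycles.

\begin{theorem}
\label{thm:multichains}
The multichains~$P$ and~$\widetilde P$ associated below to a network are at distance exactly
\[
\delta = m|X| + 2|A| + 2\fas(X,A).
\]
\end{theorem}

Each cable~$x$ carries two rows~$x^-$ and~$x^+$, so that~$N = 2|X|$. We number the rows by decreasing slope of their cable, breaking ties first by sign (with~$-$ first) and then by increasing value of the cable at~$0$. A cable~$x$ is \emph{twisted} at time~$j$ if~$x^+$ comes before~$x^-$ in~$\pi_j$, that is, if its two rows form an inversion.

For each time~$j$, fix a list of the cables by increasing value at~$j$, in which the two cables of each gate of time~$j$ are consecutive. Such a list exists by Conditions~(i) and~(ii). A tuple~$(\pi_1, \dots, \pi_m)$ is \emph{regular} if each~$\pi_j$ is obtained from the $j$th list by replacing each gate of time~$j$ by its four rows in some order, and each remaining cable by its two rows in some order.

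\begin{lemma}
\label{lem:regular}
A regular tuple is a multichain if and only if every cable twisted at some time is twisted at all later times.
\end{lemma}

\begin{proof}
The condition says that inversions within a cable persist, so we only need to check two rows of distinct cables~$x$ and~$y$. Their order in~$\pi_j$ is given by the sign of~$x(j) - y(j)$ whenever this difference is non-zero. If~$x$ and~$y$ are parallel, this order does not depend on~$j$. Otherwise, the two rows are not inverted before the zero of~$x-y$, and are inverted after it. Either order at the zero itself is then allowed.
\end{proof}

We define two regular multichains:
\begin{itemize}
\item In~$P$, forward cables are always twisted, backward cables are never twisted, and the rows of each gate~$x \to y$ form the pattern~$y\,x\,x\,y$ at the time of this gate.
\item In~$\widetilde P$, forward cables are never twisted, backward cables are always twisted, and the rows of each gate~$x \to y$ form the pattern~$x\,y\,y\,x$ at the time of this gate.
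\end{itemize}
In an arbitrary multichain, a cable is \emph{switched} at time~$j$ if the order of its two rows in~$\pi_j$ is not the same as in~$P$.

\begin{example}
\label{exm:triangle}
Take~$m = 3$ and the cables~$x(t) = t-1$, $y(t) = 0$ and~$z(t) = 3-t$, with gates~$y \to x$, $x \to z$ and~$z \to y$ at times~$1$, $2$ and~$3$. The cables~$x$ and~$z$ are forward, while~$y$ is backward. We obtain
\[
P = (234165, \; 346215, \; 365421)
\qquad\text{and}\qquad
\widetilde P = (412356, \; 431562, \; 543612).
\]
These multichains differ in~$15$ inversions, but their distance is~$17$.
\end{example}

\begin{lemma}
\label{lem:lower}
Any path of multichains from~$P$ to~$\widetilde P$ has at least~$\delta$ steps.
\end{lemma}

\begin{proof}
A step changes the order of one pair of rows at one time. If the rows of a gate~$x \to y$ read~$y'\,x'\,x''\,y''$ in~$P$, then they read~$x''\,y''\,y'\,x'$ in~$\widetilde P$. Hence the pairs~$\{y',x''\}$ and~$\{x',y''\}$ must be exchanged at the time of this gate. The two rows of each cable must also be exchanged at every time. This accounts for~$m|X| + 2|A|$ steps.

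In both~$P$ and~$\widetilde P$, at the time of the gate, the row~$x''$ is before~$y''$ and the row~$y'$ is before~$x'$. Call the gate \emph{forced} if one of these two relations fails somewhere along the path. Each forced gate accounts for two further steps. It thus suffices to show that every directed cycle contains a forced gate. The following implications hold in every multichain of the path.
\begin{enumerate}[(a)]
\item Let~$x \to y$ be an unforced gate of time~$j$. If~$y$ is switched at time~$j$, then so is~$x$. Indeed, the rows~$x'', y'', y', x'$ then appear in this order in~$\pi_j$.
\item Let~$x$ have an incoming gate of time~$i$ and an outgoing gate of time~$j$. If~$x$ is switched at time~$j$, then it is switched at time~$i$. Indeed, if~$x$ is forward, then~$i < j$ and switched means untwisted. If~$x$ is backward, then~$i > j$ and switched means twisted.
\end{enumerate}
Suppose that a directed cycle has no forced gate. For each of its gates and each of the two cables of this gate, consider the statement that this cable is switched at the time of this gate. By~(a) and~(b), these statements are all equivalent in every multichain of the path. They are false in~$P$ and true in~$\widetilde P$, but a step changes at most one of them. This is a contradiction.
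\end{proof}

\begin{lemma}
\label{lem:upper}
There is a path of regular multichains from~$P$ to~$\widetilde P$ with~$\delta$ steps.
\end{lemma}

\begin{proof}
Let~$F$ be a smallest set of gates meeting all directed cycles. Order the cables so that~$x$ comes before~$y$ for every gate~$x \to y$ outside~$F$. We proceed in three phases.

First, transform each gate~$x \to y$ of~$F$ by the two steps~$yxxy \to xyxy \to xxyy$.

Next, treat the cables in the chosen order. To treat a cable~$x$, exchange its two rows at each time, going from~$1$ to~$m$ if~$x$ is forward and from~$m$ to~$1$ if it is backward. Then transform each outgoing gate~$x \to y$ outside~$F$ by the two steps~$yxxy \to xyxy \to xyyx$. The two rows of~$x$ are adjacent whenever we exchange them. This is clear at the times where~$x$ has no gate, and in the gates of~$F$. In its other outgoing gates, $x$ is still the inner pair. In its other incoming gates, it has become the inner pair, since the tails of these gates were treated earlier.

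Finally, transform each gate~$x \to y$ of~$F$ by the two steps~$xxyy \to xyxy \to xyyx$.

All the tuples visited are regular, and they are multichains by Lemma~\ref{lem:regular}. The last one is~$\widetilde P$, and the number of steps is~$m|X| + 2(|A|-|F|) + 4|F| = \delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multichains}]
Combine Lemmas~\ref{lem:lower} and~\ref{lem:upper}.
\end{proof}

We will use two families of networks, one with few times and one with few slopes. We denote by~$\tau(G)$ the least size of a vertex cover of a graph~$G$.

\begin{lemma}
\label{lem:networks}
Let~$G$ be a graph on~$[p]$ with~$e$ edges and maximum degree at most~$3$. One can construct in polynomial time two networks with~$\fas(X,A) = \tau(G)$, such that
\begin{enumerate}[(i)]
\item the first one has~$7$ times, $2p+2e$ cables and~$p+4e$ gates;
\item the cables of the second one have exactly two slopes.
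\end{enumerate}
\end{lemma}

\begin{proof}
Following R.~Karp~\cite{Karp}, consider the directed graph with an arc~$a_v \to b_v$ for each vertex~$v$, and an arc~$b_u \to a_v$ for each ordered pair~$(u,v)$ of adjacent vertices. A set of arcs~$a_v \to b_v$ meets all its cycles if and only if the corresponding vertices cover~$G$. Moreover, every cycle through~$b_u \to a_v$ continues through~$a_v \to b_v$. The least number of arcs meeting all cycles is thus~$\tau(G)$, and subdividing arcs does not change this number.

For~(i), subdivide each arc~$b_u \to a_v$ by a node~$c_{uv}$. Number the neighbors~$u$ of each vertex~$v$ by distinct integers~$\nu_v(u) \in \{1,2,3\}$. Give the gates
\[
c_{uv} \to a_v, \qquad a_v \to b_v, \qquad b_u \to c_{uv}
\]
the times~$\nu_v(u)$, $4$ and~$4 + \nu_u(v)$ respectively. The nodes~$a_v$ and~$b_v$ are then forward and the nodes~$c_{uv}$ are backward. Set~$a_v(t) = 100^v$ and~$b_v(t) = 100^v + t - 4$. Let~$c_{uv}$ be the affine function which meets~$a_v$ and~$b_u$ at the prescribed times. Its slope is
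\[
\frac{100^u - 100^v + \nu_u(v)}{4 + \nu_u(v) - \nu_v(u)}.
\]
This slope is neither~$0$ nor~$1$, and it determines~$(u,v)$. Indeed, clearing denominators in an equality between two such slopes gives a vanishing combination of powers of~$100$ with integer coefficients of absolute value less than~$100$, and all these coefficients must be zero. The cables are therefore distinct.

For~(ii), further subdivide each arc~$a_v \to b_v$ by a node~$c_{vv}$. Set~$a_v(t) = 2v-1$ and~$b_v(t) = 2v$. Index the nodes~$c_{uv}$ by~$0 \le i < 2e+p$, with the nodes~$c_{vv}$ last, and let the node of index~$i$ be the function~$t \mapsto t - 2pi$. It meets the constant function~$h \in [2p]$ at time~$2pi + h$, so all gates have distinct times in~$[2p(2e+p)]$. The cables~$a_v$ are forward and the cables~$b_v$ are backward. Each remaining cable has one incoming and one outgoing gate, and is declared forward or backward accordingly.
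\end{proof}


\section{Hardness of braid distances}
\label{sec:hardness}

We now return to reduced words and prove our two main results.

\begin{theorem}
\label{thm:main}
Let~$\dist$ be the word distance~$d$ or the flip distance~$\dflip$. Given two reduced words~$\word{r}, \widetilde{\word{r}}$ of~$w_\circ \in \Sym_n$ and an integer~$k$, deciding whether~$\dist(\word{r}, \widetilde{\word{r}}) \le k$ is NP-complete. Moreover, there is a constant~$\varepsilon > 0$ such that approximating~$\dist(\word{r}, \widetilde{\word{r}})$ within a factor~$1+\varepsilon$ is NP-hard.
\end{theorem}

\begin{theorem}
\label{thm:decagon}
Given two tilings of a convex centrally symmetric decagon by unit rhombi and an integer~$k$, deciding whether they are related by at most~$k$ flips is NP-complete.
\end{theorem}

The five edge directions can be chosen to be those of a regular decagon, in which case the tiles are the two Penrose rhombi. Both theorems follow from the next statement, which reproduces the distance of Theorem~\ref{thm:multichains} at a larger scale.

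\begin{proposition}
\label{prop:scaling}
Let~$\dist \in \{d, \dflip\}$. Consider a network with~$N$ and~$\delta$ as in Section~\ref{sec:multichains}, and an integer~$K \ge \delta$. In time polynomial in~$N$, $m$ and~$K$, one can construct from~$P$ and~$\widetilde P$ two reduced words~$\word{r}, \widetilde{\word{r}}$ of a longest permutation such that
\[
K\delta \;\le\; \dist(\word{r}, \widetilde{\word{r}}) \;\le\; (K + 2N^4)\,\delta.
\]
If the cables have two slopes, one can also construct two rhombus tilings of a convex centrally symmetric decagon whose flip distance satisfies the same bounds.
\end{proposition}

The upper bound is obtained by imitating the path of Lemma~\ref{lem:upper}. The lower bound must deal with arbitrary paths, and this is the role of the normalizations.


\subsection{Normalization}

Group the rows into \emph{classes} of equal slope and equal sign. These classes are intervals of~$[N]$. Let~$\pi_\infty$ list them in reverse order, each one increasingly. Two rows of the same class are never inverted in a regular multichain, so all its entries lie below~$\pi_\infty$. For a regular multichain~$Q = (\pi_1, \dots, \pi_m)$, let~$\word{a}_j$ be the canonical word of~$\pi_j^{-1}\pi_{j+1}$ for~$0 \le j \le m$, where~$\pi_0$ is the identity and~$\pi_{m+1} = \pi_\infty$.

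We add new wires above the rows, and use them to form~$m$ groups of~$K$ \emph{probes}. The \emph{standard word} of~$Q$ has the form
\[
\word{r}(Q) = \word{a}_0 \, \word{p}_1 \, \word{a}_1 \, \word{p}_2 \cdots \word{p}_m \, \word{a}_m \, \word{t}.
\]
Here each~$\word{a}_j$ is performed on the rows at their current heights, $\word{p}_j$ describes the $j$th group of probes, and the \emph{tail}~$\word{t}$ completes the word into a reduced word of~$w_\circ$. The factors~$\word{p}_j$ and~$\word{t}$ do not depend on~$Q$. In an arbitrary reduced word~$\word{r}$ of~$w_\circ$, each probe~$\mu$ will \emph{read} a permutation~$\pi_\mu(\word{r})$ of the rows, and may \emph{precede} other probes.

\begin{proposition}
\label{prop:normalization}
For each of the distances~$d$ and~$\dflip$, probes can be defined so that:
\begin{enumerate}[(P1)]
\item if~$\mu$ precedes~$\mu'$ in~$\word{r}$, then~$\pi_\mu(\word{r}) \le \pi_{\mu'}(\word{r})$;
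\item in~$\word{r}(Q)$, each probe of the $j$th group reads~$\pi_j$ and precedes all probes of later groups;
\item a move which affects a reading or a precedence has cost~$1$, and it either only exchanges two adjacent rows in the reading of one probe, or only affects the precedence between two probes;
\item a crossing of two rows which immediately follows the factor~$\word{p}_j$ can be moved just before it at cost~$K$.
\end{enumerate}
\end{proposition}

We treat the two distances separately.

\medskip\noindent\textbf{Word distance~---}
Take~$n = N + 2mK$. The probes are the crossings between the wires~$N+2i-1$ and~$N+2i$ for~$i \in [mK]$, and~$\word{p}_j$ consists of the $K$ crossings of the $j$th group. A probe reads the relative order of the rows at the moment where it occurs, and it precedes the probes which occur later in the word.

Properties~(P1) and~(P2) are immediate. A probe shares no wire with another probe or with a crossing of two rows. It can therefore only be exchanged with such a crossing by a commutation, which gives~(P3). Property~(P4) is obtained with~$K$ commutations.

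\medskip\noindent\textbf{Flip distance~---}
Take~$n = N + mK$. The probes are the wires~$N+1, \dots, n$, divided into consecutive groups. In~$\word{p}_j$, the probes of the $j$th group descend through all the rows, one after the other and starting with the lowest, without crossing any other probe. In an arbitrary word, a probe reads the list of the rows from the last one it meets to the first. The probe~$\mu$ precedes~$\mu'$ if every row meets~$\mu$ before~$\mu'$.

Consider two rows~$u < v$ and a probe~$\mu$. Their crossings appear in the order~$uv, u\mu, v\mu$ or in the opposite order. Thus~$\{u,v\}$ is an inversion of~$\pi_\mu(\word{r})$ if and only if~$u$ meets~$v$ before~$\mu$. This proves~(P1), and~(P2) holds by construction.

Readings and precedences only depend on the order of the crossings along each wire, which commutations preserve. A braid move on three rows or on three probes affects neither. A braid move on two rows and a probe only exchanges two adjacent rows in the reading of this probe. A braid move on a row and two probes can only affect the precedence between these probes. This proves~(P3). Finally, (P4) follows from~$K$ applications of~\eqref{eq:shift}.

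\medskip
For any selection~$S = (\mu_1, \dots, \mu_m)$ of one probe in each group, we define the \emph{normalization}
\[
\normalize_S(\word{r}) = \big( \pi_{\mu_1}(\word{r}), \dots, \pi_{\mu_m}(\word{r}) \big).
\]
It sends~$\word{r}(Q)$ back to~$Q$, and its value is a multichain as long as each selected probe precedes the next one.


\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:decagon} and Proposition~\ref{prop:scaling}}

A given path may destroy the precedences between some probes. We average over all selections to show that this brings no gain.

\begin{proof}[Proof of Proposition~\ref{prop:scaling}]
Set~$\word{r} = \word{r}(P)$ and~$\widetilde{\word{r}} = \word{r}(\widetilde P)$.

For the upper bound, consider two regular multichains~$Q$ and~$Q'$ related by a step at time~$j$, say with~$\pi_j < \pi'_j = \pi_j s$. Then~$\word{a}_j$ and~$s\,\word{a}'_j$ are reduced words of the same permutation, and so are~$\word{a}_{j-1}\,s$ and~$\word{a}'_{j-1}$. Rewrite~$\word{a}_j$ as~$s\,\word{a}'_j$, move this crossing~$s$ through~$\word{p}_j$, and rewrite~$\word{a}_{j-1}\,s$ as~$\word{a}'_{j-1}$. By Lemma~\ref{lem:diameter} and~(P4), this transforms~$\word{r}(Q)$ into~$\word{r}(Q')$ at cost at most~$K + 2N^4$, without touching the tail. We apply this to the~$\delta$ steps of Lemma~\ref{lem:upper}.

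For the lower bound, consider any path from~$\word{r}$ to~$\widetilde{\word{r}}$, of cost~$\ell$. Let~$\ell_1$ be the number of its moves which affect a reading, and~$\ell_2$ the number of those which affect a precedence. By~(P3), we have~$\ell_1 + \ell_2 \le \ell$. For a selection~$S$, let~$\ell_1(S)$ count the moves which affect the reading of a selected probe, and let~$\ell_2(S)$ count those which affect the precedence between two selected probes.

If~$\ell_2(S) = 0$, then Properties~(P1), (P2) and~(P3) show that~$\normalize_S$ turns our path into a path of multichains from~$P$ to~$\widetilde P$, which has~$\ell_1(S)$ steps once repetitions are erased. Then~$\ell_1(S) \ge \delta$ by Theorem~\ref{thm:multichains}. Every selection therefore satisfies
\[
\ell_1(S) + \delta\,\ell_2(S) \ge \delta.
\]
A given probe belongs to a fraction~$1/K$ of the selections, and a given pair of probes to a fraction at most~$1/K^2$. Averaging over~$S$ and using~$\delta \le K$, we get
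\[
\delta \;\le\; \frac{\ell_1}{K} + \frac{\delta\,\ell_2}{K^2} \;\le\; \frac{\ell}{K}.
\]

Assume finally that the cables have two slopes, so that the rows form four classes. Use the construction for~$\dflip$ and delete the common tail of the two words. The upper bound still holds because its path does not touch the tail. The lower bound still holds because the tail can be appended to all words of any path. The product of the shortened words reverses five intervals, namely the four classes of rows and the set of all probes. By item~(iv) of Section~\ref{sec:model}, these words describe tilings of a decagon.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:decagon}]
The decision problems belong to NP by Lemma~\ref{lem:diameter}. For hardness, we use the following result~\cite{AlimontiKann, AroraEtAl}: there is a constant~$\varepsilon_0 > 0$ such that it is NP-hard to approximate~$\tau(G)$ within a factor~$1+\varepsilon_0$ on graphs of maximum degree~$3$. Let~$G$ be such a graph, with~$p$ vertices and~$e$ edges, and write~$\tau = \tau(G)$. We can assume that~$G$ has no isolated vertex.

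Take one of the networks of Lemma~\ref{lem:networks} and set~$K = 2N^4(m|X| + 4|A|) + 1$. This number is polynomial in~$p$ and exceeds~$2N^4\delta$. Proposition~\ref{prop:scaling} thus produces in polynomial time an instance whose distance~$D$ satisfies
\[
K\delta \;\le\; D \;<\; K(\delta+1),
\qquad\text{where}\qquad
\delta = m|X| + 2|A| + 2\tau.
\]
For any integer~$k$, it follows that~$\tau \le k$ if and only if~$D < K(m|X| + 2|A| + 2k + 1)$. This proves both NP-completeness statements, using the second network for Theorem~\ref{thm:decagon}.

For the approximation statement we use the first network, for which~$\delta = 16p + 22e + 2\tau$. The degree bound gives~$p \le 4\tau$ and~$e \le 3\tau$, so that~$\delta + 1 \le 133\,\tau$. Given an estimate~$D'$ with~$D \le D' \le (1+\varepsilon)D$, define
\[
\tau' = \Big\lfloor \frac{D'/K - 16p - 22e}{2} \Big\rfloor.
\]
Then~$0 \le 2(\tau' - \tau) < 1 + 133\,\varepsilon\tau$. As~$\tau' - \tau$ is an integer, we obtain~$\tau \le \tau' \le (1 + 133\,\varepsilon)\,\tau$. We can therefore take~$\varepsilon = \varepsilon_0/133$.
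\end{proof}

\begin{remark}
\label{rem:Hamming}
On generalized associahedra of classical types, geodesics keep all common diagonals~\cite{SleatorTarjanThurston, CeballosPilaud}. The analogous statement for common triples of pseudolines fails, and Example~\ref{exm:triangle} gives an instance which can be checked by hand. Its standard words for~$\dflip$ and~$K = 1$ have nine wires. A path which flips no common triple would preserve all precedences and would normalize to a path with no forced gate, which the proof of Lemma~\ref{lem:lower} excludes.

In particular, the flip distance can exceed the Hamming bound, as already shown in~\cite{BodiniFerniqueRaoRemila}. We point this out because, as we understand it, equality is asserted in the language of ladder lotteries in~\cite{YamanakaHoriyamaWasa}, and it would make the flip distance easy to compute.
\end{remark}


\section{Further flip graphs related to reduced words}

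We close with two families of flip graphs which contain the graphs above without shortcuts. They inherit the NP-hardness and the inapproximability of Theorem~\ref{thm:main}.


\subsection{Types~$B$ and~$D$}

Let~$W$ be the Coxeter group of type~$B_n$ or~$D_n$, which contains~$\Sym_n$ as a standard parabolic subgroup. The word distance counts all Coxeter moves, and the flip distance counts those which are not commutations. Reduced words of the longest element of~$W$ correspond to minimal galleries from the fundamental chamber to its opposite. A move reverses a consecutive sequence of crossings, formed by all reflection hyperplanes containing some flat of codimension~$2$, see~\cite{ReinerRoichman}.

Appending a fixed suffix sends the reduced words of~$w_\circ \in \Sym_n$ to reduced words of the longest element of~$W$, and does not increase distances. A normalization in the other direction is obtained by only recording the crossings of the hyperplanes of~$\Sym_n$. If a move involves at most one such hyperplane, it has no effect on the normalized word. Otherwise, all the hyperplanes that it involves belong to~$\Sym_n$, since this subgroup is parabolic, and it induces a move of the same kind. The normalization undoes the addition of the suffix, so this addition preserves both distances.


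\subsection{Oriented matroids of rank~$3$}

A uniform oriented matroid of rank~$3$ on a labeled ground set is given by a chirotope~$\chi$, up to a global sign, and a \emph{mutation} changes the sign of a single triple~\cite{BjornerEtAl}. The commutation classes of~$w_\circ \in \Sym_n$ correspond bijectively to the uniform chirotopes on~$[n] \cup \{\infty\}$ with~$\chi(i,j,\infty) = +$ for all~$i < j$. Under this bijection, flips correspond to mutations of triples in~$[n]$, see~\cite{Ziegler, FelsnerWeil}.

To rule out shortcuts through triples containing~$\infty$, add~$3n^4$ copies of~$\infty$ by successive lexicographic extensions~\cite[Section~7.2]{BjornerEtAl}. For each new copy~$z$, the sign~$\chi(x,y,z)$ is the first non-zero sign among~$\chi(x,y,\infty)$, $\chi(x,y,1)$ and~$\chi(x,y,2)$. It is always the sign of an earlier triple containing~$\infty$. By induction, the signs of the triples not contained in~$[n]$ are thus the same for all commutation classes. Flips therefore remain mutations, and the mutation distance is at most~$\dflip \le n^4$.

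A shortest sequence of mutations then involves at most~$3n^4$ elements, so it avoids some element~$z$ among~$\infty$ and its copies. Restricting its chirotopes to~$[n] \cup \{z\}$ normalizes it into a sequence of flips between the two commutation classes. The mutation distance is therefore equal to the flip distance.

\begin{remark}
Two questions about approximation are left open. We do not know whether~$d$ or~$\dflip$ can be approximated within some constant factor in polynomial time, nor whether the flip distance has an approximation scheme when the number of edge directions is fixed.
\end{remark}


\end{document}
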